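\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ba}{\mathbf a}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\per}{per}

\title[Almost primes with factors of prescribed size]{Almost primes with factors of
prescribed size and mean squares of arbitrarily long Dirichlet polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11N37, 11N13, 11M26, 11M50}
\keywords{Almost primes, long Dirichlet polynomials, variance, short intervals,
arithmetic progressions}

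\begin{document}

\begin{abstract}
We divide the convolution $\Lambda^{*k}$ into boxes by prescribing the size of each of
its $k$ factors. Assuming only the Riemann Hypothesis (RH), we obtain, for almost every
box with factors at most $\sqrt T$, asymptotic formulae for the mean square of its
Dirichlet polynomial at height $T$ and for its variance in intervals of relative length
$1/T$. Under the Generalised Riemann Hypothesis (GRH) we do the same for the variance in
arithmetic progressions to any single modulus $q$. The almost primes may be as large as
any fixed power of $T$ or $q$, whereas the Hardy--Littlewood approach stops at $T^2$ or
$q^2$. For factors of any size we reduce every $k$ to the case $k=2$. We do not evaluate
the covariances between different boxes, which would be needed to treat $\Lambda^{*k}$
itself.
\end{abstract}
\maketitle

\section{Introduction}

Baluyot, Conrey, Irfan and Snaith \cite{BCIS} have studied three quadratic statistics of
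$\Lambda^{*k}$, the sequence of Dirichlet coefficients of $(-\zeta'/\zeta)^k$. These are
the mean square of a long truncation of the series, the variance in short intervals, and
the variance in arithmetic progressions. Their asymptotic formulae rest on RH or GRH
together with a shifted moment conjecture for each $k$. Here we ask what can be proved
with no moment conjecture. We show that all three statistics can be evaluated, throughout
the polynomial range, once the sizes of the prime factors are prescribed in a typical
way.

Proofs of RH and GRH have recently been announced \cite{Alp,Liu}. We have not checked
them, and so we keep these hypotheses in our statements. If the proofs stand,
Theorems~\ref{thm:I}--\ref{thm:W} are unconditional.

\subsection{Mean squares of long polynomials}
Let $w\ge1$ be a width. For $a\ge0$ and $\ba=(a_1,\dots,a_k)$, put
\begin{equation}
\Lambda_a(n):=\begin{cases}\Lambda(n)& a<\log n\le a+w,\\ 0&\text{otherwise,}\end{cases}
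\qquad \Lambda_{\ba}:=\Lambda_{a_1}*\cdots*\Lambda_{a_k}.
\end{equation}
We call $\ba$ a \emph{box}. Adding the $\Lambda_{\ba}$ over
$\ba\in(w\mathbb Z_{\ge0})^k$ recovers $\Lambda^{*k}$. Define
\begin{equation}
F_{\ba}(s):=\sum_n\frac{\Lambda_{\ba}(n)}{n^s},\qquad
\mathcal I(\ba;T):=\frac1T\int_{\sqrt T}^{T}\bigl|F_{\ba}(\tfrac12+it)\bigr|^2\,dt .
\end{equation}
The lower limit removes the range in which the pole of $\zeta(s)$ makes the factors of
$F_{\ba}$ large.

Suppose that $F_{\ba}$ has length $T^\alpha$. For $\alpha<1$ its mean square is governed
by the diagonal terms. For $\alpha>1$ the usual approach is to assume asymptotic formulae
for the additive correlations of the coefficients, as in Goldston and Gonek \cite{GG}.
Even with square-root error terms, this reaches only $\alpha<2$. Bettin and Conrey
\cite{BC} treat all $\alpha$ for divisor coefficients by assuming a shifted moment
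conjecture, and \cite{BCIS} does so for $\Lambda^{*k}$. On RH alone, Rodgers \cite{Rod}
proved upper bounds of the right order for all moments of $\zeta'/\zeta$ at distance
$\asymp1/\log T$ from the critical line. Heap \cite{Heap} obtained, also on RH,
asymptotic formulae for high moments of certain weighted prime sums beyond the diagonal
range. In the polynomials considered here, every prime that occurs is typically of the
size of a power of $T$.

\subsection{Variance in short intervals}
Since $F_{\ba}$ is entire, the mean of a short sum is not given by a residue. We take
instead the low frequencies in Perron's formula, which describe the density of
$\Lambda_{\ba}$ on the much longer scale $x/\sqrt T$. Let
\begin{equation}
\Delta_{\ba}(x;T):=\sum_{x<n\le xe^{1/T}}\Lambda_{\ba}(n)
-\frac1{2\pi i}\int_{\frac12-i\sqrt T}^{\frac12+i\sqrt T}
F_{\ba}(s)\,\frac{(xe^{1/T})^s-x^s}{s}\,ds
\end{equation}
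and
\begin{equation}
\mathcal V(\ba;T):=\frac1{e^{1/T}-1}\int_0^\infty|\Delta_{\ba}(x;T)|^2\,\frac{dx}{x^2}.
\end{equation}
For almost primes of size $X=T^\alpha$, the intervals have length about $X^{1-1/\alpha}$.

For primes, Goldston and Montgomery \cite{GM} showed on RH that the expected variance for
$\alpha>1$ is equivalent to the strong pair correlation conjecture. Variances in
intervals of polynomial length have been evaluated for some sequences that come from a
sieve, such as the squarefree integers \cite{GMRR} and the integers without small prime
factors \cite{Gor}.

\subsection{Variance in arithmetic progressions}
Here we take $w=1$. Let $X_{\ba}:=\prod_j(e^{a_j+1}-e^{a_j})$ be the expected total mass
of $\Lambda_{\ba}$, and let
\begin{equation}
\mathcal W(\ba;q):=\frac1{X_{\ba}}\sum_{\substack{c\bmod q\\(c,q)=1}}
\biggl|\sum_{n\equiv c\,(\mathrm{mod}\,q)}\Lambda_{\ba}(n)
-\frac1{\varphi(q)}\sum_{(n,q)=1}\Lambda_{\ba}(n)\biggr|^2 .
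\end{equation}
For primes of size $q^\alpha$ with $\alpha>1$, Hooley's conjecture predicts the value
$\log q$. Hooley \cite{Hoo} proved this on GRH for $\alpha<2$ on average over $q$.
Friedlander and Goldston \cite{FG} obtained it for individual $q$ in the same range from
a strong Hardy--Littlewood conjecture. The limit $\alpha<2$ appears again in the work of
Chandee and Lee \cite{CL} on higher correlations of zeros, which also averages over $q$.
We know of no earlier evaluation on GRH alone of a variance of products of $k$ large
primes for a given modulus with $\alpha>1$, or on average over moduli with $\alpha>2$.

\subsection{The unitary model}\label{sec:rmt}
Let $U$ be Haar distributed in $U(N)$, with $N$ in the role of $\log T$ or $\log q$. A box
of width one corresponds to a product $\Tr(U^{a_1})\cdots\Tr(U^{a_k})$. If the $a_j$ are
distinct and their sum is at most $N$, its mean square is $a_1\cdots a_k$ \cite{DS,DE}.
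In general $\Tr(U^a)$ has mean square $\min(a,N)$, and the joint cumulants of traces are
$O(N)$ \cite{Sos}. The prediction for a typical box is therefore $\prod_j\min(a_j,N)$,
however large $a_1+\dots+a_k$ may be. We prove the arithmetic form of this prediction in
the range corresponding to $a_j\le N/2$.

The model also shows what our results leave open. The function $\delta_k(\alpha)$ of
\cite{BCIS} comes from the mean square of the \emph{sum} of all boxes with
$a_1+\dots+a_k=\lfloor\alpha N\rfloor$. Pairs of boxes that agree up to order contribute
$k!\,\alpha^{2k-1}/(2k-1)!$. The remainder, which appears for $\alpha>1$, is the total of
many small covariances between different boxes. We have not been able to evaluate these
over the integers, so we do not prove the formulae of \cite{BCIS} for $\Lambda^{*k}$
itself.

\section{Results}

Throughout, $L$ denotes $\log T$ or $\log q$, and
\[
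1\le w\le L/8,\qquad \eta:=w/L .
\]
Implied constants may depend on $k$ and on other parameters declared fixed. They never
depend on $T$, $q$, $w$ or $\alpha$.

\begin{definition}\label{def:law}
Fix $k\ge2$. Let $\mathcal C:=[0,L/2-w]^k$, and for $\alpha>0$ let
\[
\mathcal S(\alpha):=\{\ba\in[0,L/4-w]^k:\ a_1+\dots+a_k=\alpha L\},
\]
with the measure $d\ba=da_1\cdots da_{k-1}$. A function $\mathcal E(\ba)$ \emph{obeys the
diagonal law} if
\begin{align}
\frac1{L^{k}}\int_{\mathcal C}\bigl|\mathcal E(\ba)-w^ka_1\cdots a_k\bigr|\,d\ba
&\ll (wL)^k\,\eta^{1/(k+2)},\label{eq:cube}\\
\frac1{L^{k-1}}\int_{\mathcal S(\alpha)}\bigl|\mathcal E(\ba)-w^ka_1\cdots a_k\bigr|\,d\ba
&\ll (wL)^k\,\eta^{1/2}\qquad\text{for every }\alpha>0.\label{eq:slice}
\end{align}
\end{definition}

Suppose that $w=o(L)$. By Markov's inequality, the diagonal law gives
\begin{equation}\label{eq:asymp}
\mathcal E(\ba)\sim w^ka_1\cdots a_k
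\end{equation}
outside a subset of $\mathcal C$ of relative measure $o(1)$. The same holds in
$\mathcal S(\alpha)$, uniformly for $\alpha$ in compact subsets of $(0,k/4)$. Thus
\eqref{eq:cube} allows the larger factors, while \eqref{eq:slice} allows the size of the
almost primes to be fixed in advance.

\begin{theorem}\label{thm:I}
Assume RH. For each $k\ge2$, the mean square $\mathcal I(\ba;T)$ obeys the diagonal law
with $L=\log T$.
\end{theorem}

\begin{theorem}\label{thm:V}
Assume RH. For each $k\ge2$, the variance $\mathcal V(\ba;T)$ obeys the diagonal law with
$L=\log T$.
\end{theorem}

In both theorems, \eqref{eq:asymp} allows each prime to range over an interval
$(P,PT^{o(1)}]$. When $w\asymp L$ and $\alpha>1$, the covariances described in
\S\ref{sec:rmt} are expected to contribute at leading order, so one should not expect
\eqref{eq:asymp} for such widths.

\begin{theorem}\label{thm:W}
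Let $q\ge e^8$ be any integer, and assume GRH for the characters modulo $q$. For each
$k\ge2$, the variance $\mathcal W(\ba;q)$ obeys the diagonal law with $L=\log q$ and
$w=1$.
\end{theorem}

For example, fix $\varepsilon\in(0,1)$ and $k>4/\varepsilon$. For every large $X$ and
\emph{every} modulus $X^\varepsilon\le q\le X$, we have
$\mathcal W(\ba;q)\sim a_1\cdots a_k$ for almost all boxes with $a_1+\dots+a_k=\log X$
whose factors are at most $q^{1/4}$.

We next consider factors of any size. Fix $A\ge1$ and a sequence of moduli $q\to\infty$.
The prediction of \S\ref{sec:rmt} is the statement
\begin{equation}\tag{$\mathrm H_k$}
\frac1{L^{2k}}\int_{[0,AL]^k}\Bigl|\mathcal W(\ba;q)-\prod_{j=1}^k\min(a_j,L)\Bigr|\,d\ba
\longrightarrow0 .
\end{equation}
In particular, $(\mathrm H_1)$ is Hooley's conjecture in mean over the size of the
primes.

\begin{theorem}\label{thm:large}
Assume GRH.
\begin{enumerate}
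\item[(i)] For every $k\ge1$, $(\mathrm H_{k+1})$ implies $(\mathrm H_k)$.
\item[(ii)] If $(\mathrm H_2)$ holds and $\int_0^{AL}\mathcal W((a,a);q)\,da\ll L^3$, then
$(\mathrm H_k)$ holds for every $k$.
\end{enumerate}
\end{theorem}

By (i), Theorem~\ref{thm:W} cannot be extended to factors beyond $q$ without proving this
form of Hooley's conjecture. By (ii), information on products of two primes would settle
all $k$ at once.

We prove the four theorems together. Each concerns a probability space $(\Omega,\mu)$ of
completely multiplicative functions $\omega$, a subset $\Omega^*$, and a profile $f$.
\begin{itemize}
\item In the \emph{$t$-aspect} we set $q=1$, $\Omega=\R$, $\omega(n)=n^{-it}$,
$\Omega^*=\{|t|\ge\sqrt T\}$, $f=\mathbf 1_{(0,1]}$ and
\begin{equation}\label{eq:mu}
d\mu(t):=\frac1{2\pi(e^{1/T}-1)}\biggl|\int_0^{1/T}e^{(\frac12+it)v}\,dv\biggr|^2dt .
\end{equation}
\item In the \emph{$q$-aspect}, $\mu$ is the uniform measure on the characters modulo $q$,
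and $\Omega^*$ consists of the non-principal characters. We take $w=1$ and
$f(u)=(e-1)^{-1/2}e^{u/2}\mathbf 1_{(0,1]}(u)$.
\end{itemize}
In both cases $f$ has bounded variation and $\int f^2=1$. Moreover
\begin{equation}\label{eq:orth}
\int_\Omega\omega(m)\overline{\omega(n)}\,d\mu=\mathbf 1_{m=n,\ (n,q)=1}
\qquad(m,n\le e^L).
\end{equation}
For characters this is standard. By Plancherel's theorem, the measure \eqref{eq:mu} has
mass one and its Fourier transform vanishes outside $(-1/T,1/T)$. This gives
\eqref{eq:orth}, since $|\log(m/n)|>1/T$ for distinct $m,n\le T$. We also note that the
density in \eqref{eq:mu} is $\ll T/(T^2+t^2)$ everywhere, and is $\gg1/T$ for $|t|\le T$.

Put
\begin{equation}
P_a(\omega):=\sum_n\frac{\Lambda(n)\omega(n)}{\sqrt n}\,f\Bigl(\frac{\log n-a}{w}\Bigr),
\qquad Y_a:=\frac{|P_a|^2}{wL},\qquad s_a:=\int_\Omega Y_a\,d\mu .
\end{equation}
Our task is to integrate $Y_{a_1}\cdots Y_{a_k}$, a product far too long for
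\eqref{eq:orth}. We use \eqref{eq:orth} only to show that the functions $Y_b-s_b$ are
nearly orthogonal to one another. A fixed function can then correlate with few of them,
whatever its length as a Dirichlet polynomial. This lets us replace the factors by their
means one at a time. The Riemann hypotheses are needed to show that a small exceptional
set of $\omega$ contributes little.

The first two lemmas contain the arithmetic.

\begin{lemma}\label{lem:moments}
Fix $r\ge1$. Let $c_1,\dots,c_r$ be sequences bounded by a fixed constant, with $c_i$
supported on $n\le x_i$ and $x_1\cdots x_r\le e^L$. Put
$G_{ij}=\sum_{(n,q)=1}\Lambda(n)^2c_i(n)\overline{c_j(n)}/n$, and let
$S\ge\max(1,G_{11},\dots,G_{rr})$. Then
\begin{equation}\label{eq:perm}
\int_\Omega\prod_{i=1}^r\Bigl|\sum_n\frac{\Lambda(n)c_i(n)\omega(n)}{\sqrt n}\Bigr|^2d\mu
=\per(G_{ij})+O(S^{r-2}),
\end{equation}
where $\per$ is the permanent. In particular, for $r\le4$ and
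$a_1,\dots,a_r\in[0,L/r-w]$,
\begin{equation}\label{eq:mixed}
\int_\Omega Y_{a_1}\cdots Y_{a_r}\,d\mu=
\begin{cases}s_{a_1}\cdots s_{a_r}+O(\eta^2)&\text{if }|a_i-a_j|\ge w\text{ for all }i\ne j,\\
O(1)&\text{always,}\end{cases}
\end{equation}
and for $a,b\in[0,L/4-w]$ with $|a-b|\ge w$,
\begin{equation}\label{eq:squares}
\int_\Omega Y_a^2Y_b^2\,d\mu=\int_\Omega Y_a^2\,d\mu\int_\Omega Y_b^2\,d\mu+O(\eta^2).
\end{equation}
We also have
\begin{equation}\label{eq:mean}
\frac1L\int_0^{L/2-w}\Bigl|s_a-\frac aL\Bigr|\,da\ll\eta .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:apriori}
In the $t$-aspect, assume RH and let $A=1/2$. In the $q$-aspect, assume GRH and fix
$A\ge1/2$. Then, for every fixed $m\in\mathbb N$,
\[
\int_{\Omega^*}\Bigl(\frac1L\int_0^{AL-w}Y_a\,da\Bigr)^m d\mu\ll1 .
\]
\end{lemma}

The proof of Lemma~\ref{lem:apriori} uses Selberg's device \cite{Sel} of bounding a long
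prime sum by a short one through the zeros. The resulting moment bound is essentially
that of Rodgers \cite{Rod}.

The third lemma is a form of Bessel's inequality. Let $J$ be an interval of length
$O(L)$. We call a bounded, jointly measurable family $(Z_b)_{b\in J}$ of real functions
on $\Omega$ \emph{$\beta$-orthogonal} for a finite measure $\lambda$ if
\[
\frac1{L^2}\int_J\int_J\Bigl|\int_\Omega Z_aZ_b\,d\lambda\Bigr|\,da\,db\ll\beta .
\]

\begin{lemma}\label{lem:bessel}
Let $(Z_b)_{b\in J}$ be $\beta$-orthogonal for $\lambda$, and let $\nu$ be a measure with
$\nu\le C\lambda$ for a fixed $C$. Then, for every real $g\in L^2(\nu)$,
\[
\frac1L\int_J\Bigl|\int_\Omega gZ_b\,d\nu\Bigr|\,db\ll\beta^{1/2}\|g\|_{L^2(\nu)} .
\]
\end{lemma}

The principle that an arbitrary function is nearly independent of the primes at most
scales is familiar from Elliott's dual Tur\'an--Kubilius inequality \cite{Ell} and from
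Tao's entropy decrement argument \cite{Tao}. We apply it to the functions $Y_b$. The two
propositions below carry out the inductive step and draw the conclusion.

\begin{proposition}\label{prop:step}
Let $I\subset[0,\infty)$ be an interval of length $O(L)$, and write
\begin{equation}\label{eq:BQ}
B:=\frac1L\int_IY_a\,da,\qquad Q:=\frac1L\int_IY_a^2\,da .
\end{equation}
Let $\sigma_a=O(1)$ be real and measurable in $a$, and suppose that
$(Y_b-\sigma_b)_{b\in I}$ is $\beta$-orthogonal for $\lambda$, where $0<\beta\le1$. Let
$\nu\le C\lambda$, with $C$ fixed, be a measure such that $\int Q\,d\nu\ll1$ and
$\int(1+B)^m\,d\nu\ll1$ for each fixed $m$. Then
\[
\frac1{L^k}\int_{I^k}\Bigl|\int_\Omega
\bigl(Y_{a_1}\cdots Y_{a_k}-\sigma_{a_1}\cdots\sigma_{a_k}\bigr)\,d\nu\Bigr|\,d\ba
\ll\beta^{1/(k+2)} .
\]
\end{proposition}

\begin{proposition}\label{prop:main}
Assume RH in the $t$-aspect and GRH in the $q$-aspect. Let $\nu$ be a measure carried by
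$\Omega^*$, of mass $1+O(\eta)$, with $\nu\le C\mu$ for a fixed $C$. Then, for each
$k\ge2$, the function
\[
\mathcal E(\ba)=\int_\Omega|P_{a_1}\cdots P_{a_k}|^2\,d\nu
\]
obeys the diagonal law.
\end{proposition}

\section{Proof of results}

\subsection{Proof of Lemma~\ref{lem:moments}}
Expand the left side of \eqref{eq:perm} and apply \eqref{eq:orth}. We obtain
\[
\sum_{n_1\cdots n_r=n_1'\cdots n_r'}\ \prod_{i=1}^r
\frac{\Lambda(n_i)\Lambda(n_i')\,c_i(n_i)\overline{c_i(n_i')}}{\sqrt{n_in_i'}},
\]
where the variables are prime powers coprime to $q$. Each solution partitions the $2r$
variables into classes according to the underlying prime, and each class contains
variables from both sides of the equation.

Fix a partition. A class with two members has the form $n_i=n_j'$, and the sum of the
absolute values of its factors is at most $S$ by the Cauchy--Schwarz inequality. In a
larger class, the variables on each side have product $p^\ell$ with $\ell\ge2$. The
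corresponding sum is
\[
\ll\sum_p\sum_{\ell\ge2}\frac{(\ell\log p)^{2r}}{p^\ell}\ll1 .
\]
A larger class uses at least two variables from one side, which leaves room for at most
$r-2$ classes with two members. Hence the solutions with a larger class contribute
$O(S^{r-2})$, even in absolute value.

The remaining partitions correspond to permutations of $\{1,\dots,r\}$. They give the
expansion of $\per(G_{ij})$, subject to the condition that the $r$ primes be distinct.
Dropping that condition adds solutions of the kind just estimated, each at most $r!$
times. This proves \eqref{eq:perm}.

Now take $c_i(n)=f((\log n-a_i)/w)$. The prime number theorem with its classical error
term gives $\sum_{n\le e^u}\Lambda(n)^2/n=u^2/2+O(1)$ for $u\ge0$. Since $f^2$ has bounded
variation and integral one, partial summation gives
\begin{equation}\label{eq:pnt}
\sum_n\frac{\Lambda(n)^2}{n}f\Bigl(\frac{\log n-a}w\Bigr)^2=wa+O(w^2).
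\end{equation}
We may therefore take $S\asymp wL$. Also $G_{ii}=wLs_{a_i}$, and $G_{ij}=0$ when
$|a_i-a_j|\ge w$. The permanent of a block diagonal matrix is the product of the
permanents of its blocks. As $(wL)^{-2}\le\eta^2$, we obtain \eqref{eq:mixed} and
\eqref{eq:squares}.

Finally, $wLs_a$ is the sum in \eqref{eq:pnt} restricted to $(n,q)=1$. The omitted terms
contribute to the left side of \eqref{eq:mean} at most
\[
\frac1{L^2}\sum_{p\mid q}\frac{(\log p)^2}{p-1}\ll\frac1L\le\eta,
\]
because $q$ has $O(L)$ prime factors. This proves \eqref{eq:mean}. \qed

\subsection{Proof of Lemma~\ref{lem:apriori}}
By H\"older's inequality we may suppose that $m\ge4$. Write $\omega(n)=\chi(n)n^{-it}$,
with $\chi=1$ in the $t$-aspect and $t=0$ in the $q$-aspect. For a compactly supported
function $\Psi$, put
\[
\widehat\Psi(z):=\int_\R\Psi(u)e^{izu}\,du,\qquad
D_\Psi(\tau):=\sum_n\frac{\Lambda(n)\chi(n)}{n^{1/2+i\tau}}\,\Psi\Bigl(\frac{\log n}L\Bigr).
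\]
Fix $\Psi_0\in C_c^\infty(-1/m,1/m)$ and $\Psi_1\in C_c^\infty(0,A+1/4)$ such that
$\Psi:=\Psi_0+\Psi_1$ equals $1$ on $[0,A]$. Fix also a non-zero, real, even
$\kappa\in C_c^\infty(-1/(2m),1/(2m))$, and let
\[
K(u):=e^{-|u|}\int_\R\kappa(y)\kappa(u-y)\,dy .
\]
On the real line, $\widehat K$ is a positive multiple of the convolution of
$(1+v^2)^{-1}$ with the non-negative Schwartz function $\widehat\kappa^{\,2}$. Hence
\begin{equation}\label{eq:majorant}
|\widehat\Psi_1(v)|\ll(1+v^2)^{-1}\asymp\widehat K(v)\qquad(v\in\R).
\end{equation}

\paragraph{Reduction to short sums.}
Let $\chi^*$ be the primitive character inducing $\chi$, with conductor $q^*$ and parity
$\mathfrak a\in\{0,1\}$. Write the non-trivial zeros of $L(s,\chi^*)$ as $\frac12+i\gamma$,
so that $\gamma$ is real by hypothesis. The explicit formula \cite[Theorem~5.12]{IK}
states that, for $h\in C_c^\infty(\R)$,
\begin{align}\label{eq:explicit}
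\sum_\gamma\widehat h(\gamma)
&=\mathbf 1_{q^*=1}\bigl(\widehat h(\tfrac i2)+\widehat h(-\tfrac i2)\bigr)
+\frac1{2\pi}\int_\R\widehat h(v)\Bigl(\log\frac{q^*}\pi
+\Re\frac{\Gamma'}{\Gamma}\Bigl(\frac{1+2\mathfrak a}4+\frac{iv}2\Bigr)\Bigr)dv\\
&\quad-\sum_n\frac{\Lambda(n)}{\sqrt n}
\Bigl(\chi^*(n)h(\log n)+\overline{\chi^*(n)}\,h(-\log n)\Bigr).\notag
\end{align}
By mollification and dominated convergence, it remains valid for continuous $h$ of
compact support with $\widehat h(v)\ll(1+v^2)^{-1}$ on $\R$.

Let $\omega\in\Omega^*$ and $\tau\in\R$, and in the $t$-aspect suppose that
$|\tau|\ge T^{1/8}$. We apply \eqref{eq:explicit} to $h(u)=\Phi(u/L)e^{-i\tau u}$ with
$\Phi=\Psi_1$ and with $\Phi=K$. Here $\widehat h(z)=L\widehat\Phi(L(z-\tau))$.

The integral in \eqref{eq:explicit} is $O(\mathcal L(\tau))$, where
$\mathcal L(\tau):=L+\log(2+|\tau|)$. Replacing $\chi^*$ by $\chi$ in the sum over $n$
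costs $O(\sum_{p\mid q}1)=O(L)$. The polar terms occur only in the $t$-aspect. There they
are $\ll T^{3/8}|\tau|^{-3}\le1$ for $\Psi_1$, by three integrations by parts, and
$\ll T^{1/(2m)}|\tau|^{-1}\le1$ for $K$, by one. Since $\Psi_1$ vanishes on the negative
axis and $K$ is real and even, we find that
\begin{align*}
D_{\Psi_1}(\tau)&=-L\sum_\gamma\widehat\Psi_1\bigl(L(\gamma-\tau)\bigr)+O(\mathcal L(\tau)),\\
L\sum_\gamma\widehat K\bigl(L(\gamma-\tau)\bigr)&=-2\Re D_K(\tau)+O(\mathcal L(\tau)).
\end{align*}
The $\gamma$ are real, so \eqref{eq:majorant} bounds the first sum over zeros by a
constant multiple of the second. Therefore
\begin{equation}\label{eq:short}
D_\Psi(\tau)\ll M(\tau):=\mathcal L(\tau)+|D_{\Psi_0}(\tau)|+|D_K(\tau)| .
\end{equation}

\paragraph{Averaging over $a$.}
For $0\le a\le AL-w$, the sum $P_a(\omega)$ is unchanged if we insert the weight
$\Psi(\log n/L)$. As a function of $a\in\R$, the weighted sum has Fourier transform
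$w\widehat f(wu)D_\Psi(t+u)$ when integrated against $e^{-iua}$. Since
$\widehat f(v)\ll(1+|v|)^{-1}$, Plancherel's theorem gives
\[
B:=\frac1L\int_0^{AL-w}Y_a\,da\ll\frac1{L^2}\int_\R|D_\Psi(t+u)|^2\,\frac{w\,du}{1+w^2u^2}.
\]
In the $t$-aspect we must treat $|t+u|<T^{1/8}$ separately. There $|u|\gg\sqrt T$, because
$t\in\Omega^*$, and trivially $D_\Psi\ll T^{3/8}$. This range thus contributes
$\ll T^{3/4+1/8-1}\le1$. Elsewhere \eqref{eq:short} applies, and H\"older's inequality
gives
\begin{equation}\label{eq:Bm}
B^m\ll1+\frac1{L^{2m}}\int_\R M(t+u)^{2m}\,\frac{w\,du}{1+w^2u^2}
\qquad(\omega\in\Omega^*).
\end{equation}

We integrate the right side over all of $\Omega$. The polynomials $D_{\Psi_0}$ and $D_K$
have length at most $e^{L/m}$. By \eqref{eq:perm} with $r=m$ and $S\asymp L^2$, their
$2m$th moments at $t+u$ are $O(L^{2m})$, uniformly in $u$. The upper bound for the
density in \eqref{eq:mu} gives
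\[
\int_\Omega\mathcal L(t+u)^{2m}\,d\mu\ll L^{2m}+\log^{2m}(2+|u|),
\]
and this is trivial in the $q$-aspect. Since $w\ge1$, the integral of \eqref{eq:Bm} is
$O(1)$. \qed

\subsection{Proof of Lemma~\ref{lem:bessel}}
Let $\epsilon(b)$ be the sign of $\int gZ_b\,d\nu$, and put
$Z=L^{-1}\int_J\epsilon(b)Z_b\,db$. The quantity to be bounded is $\int gZ\,d\nu$.
Expanding the square gives
\[
\int Z^2\,d\nu\le C\int Z^2\,d\lambda\ll\beta,
\]
and the Cauchy--Schwarz inequality completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:step}}
Put $Z_b=Y_b-\sigma_b$. We have the telescoping identity
\begin{equation}\label{eq:telescope}
Y_{a_1}\cdots Y_{a_k}-\sigma_{a_1}\cdots\sigma_{a_k}
=\sum_{j=0}^{k-1}Y_{a_1}\cdots Y_{a_j}\,Z_{a_{j+1}}\,\sigma_{a_{j+2}}\cdots\sigma_{a_k}.
\end{equation}
It therefore suffices to show, for $0\le j<k$, that
\begin{equation}\label{eq:onestep}
\frac1{L^{j+1}}\int_{I^{j+1}}\Bigl|\int_\Omega Y_{a_1}\cdots Y_{a_j}Z_b\,d\nu\Bigr|
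\,da_1\cdots da_j\,db\ll\beta^{1/(k+2)} .
\end{equation}
Let $V=\beta^{-1/(k+1)}\ge1$ and $\mathcal G=\{\omega:Q(\omega)\le V\}$. This set does not
depend on $a_1,\dots,a_j$ or $b$, and $\nu(\Omega\setminus\mathcal G)\ll1/V$ by Markov's
inequality.

Outside $\mathcal G$ we take absolute values inside and integrate first over
$a_1,\dots,a_j,b$. By H\"older's inequality, the contribution to \eqref{eq:onestep} is
\[
\ll\int_{\Omega\setminus\mathcal G}(1+B)^{k}\,d\nu
\ll\nu(\Omega\setminus\mathcal G)^{\frac{k+1}{k+2}}\ll\beta^{1/(k+2)} .
\]

On $\mathcal G$ we fix $a_1,\dots,a_j$ and apply Lemma~\ref{lem:bessel} with
$g=\mathbf 1_{\mathcal G}Y_{a_1}\cdots Y_{a_j}$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:gnorm}
\frac1{L^j}\int_{I^j}\|g\|_{L^2(\nu)}\,da_1\cdots da_j
\ll\Bigl(\int_{\mathcal G}Q^j\,d\nu\Bigr)^{1/2}\ll V^{j/2}.
\end{equation}
The contribution of $\mathcal G$ is thus
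$\ll\beta^{1/2}V^{(k-1)/2}=\beta^{1/(k+1)}$. This proves \eqref{eq:onestep}. \qed

\subsection{Proof of Proposition~\ref{prop:main}}
By \eqref{eq:mixed}, $s_a\ll1$ for $0\le a\le L/2-w$. Under either of the measures
$L^{-k}d\ba$ on $\mathcal C$ and $L^{1-k}d\ba$ on $\mathcal S(\alpha)$, each coordinate
has marginal density $O(1/L)$. By \eqref{eq:mean} and the hypothesis on the mass of $\nu$,
we may therefore replace $\prod_j(a_j/L)$ by $\nu(\Omega)\prod_js_{a_j}$ with an error
whose integral is $O(\eta)$. It remains to estimate the integrals of $|R(\ba)|$, where
\[
R(\ba):=\int_\Omega\bigl(Y_{a_1}\cdots Y_{a_k}-s_{a_1}\cdots s_{a_k}\bigr)\,d\nu .
\]

\paragraph{The cube.}
Let $I=[0,L/2-w]$. By \eqref{eq:mixed} with $r=2$,
\begin{equation}\label{eq:cov}
\int_\Omega(Y_a-s_a)(Y_b-s_b)\,d\mu\ll\mathbf 1_{|a-b|<w}+\eta^2\qquad(a,b\in I).
\end{equation}
So $(Y_b-s_b)_{b\in I}$ is $\eta$-orthogonal for $\mu$. The same case of \eqref{eq:mixed}
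gives $\int Q\,d\nu\ll1$, and Lemma~\ref{lem:apriori} bounds the moments of $B$.
Proposition~\ref{prop:step} with $\lambda=\mu$ and $\sigma_a=s_a$ now gives
\eqref{eq:cube}.

\paragraph{The slice.}
Now let $I=[0,L/4-w]$, and define $B$ and $Q$ by \eqref{eq:BQ}. Put
$Q_0=\int Q\,d\mu\ll1$. By \eqref{eq:mixed} and \eqref{eq:squares},
\begin{equation}\label{eq:varQ}
\int_\Omega(Q-Q_0)^2\,d\mu\ll\eta .
\end{equation}
We split the integral defining $R(\ba)$ according to the set
$\mathcal G=\{Q\le2Q_0+1\}$.

Outside $\mathcal G$ we have $1+Q\le2(Q-Q_0)$. For fixed $a_1,\dots,a_{k-2}$, the sum
$a_{k-1}+a_k$ is constant on $\mathcal S(\alpha)$, so that
$L^{-1}\int Y_{a_{k-1}}Y_{a_k}\,da_{k-1}\le Q$ by the Cauchy--Schwarz inequality. Hence
$\Omega\setminus\mathcal G$ contributes to $L^{1-k}\int_{\mathcal S(\alpha)}|R(\ba)|\,d\ba$
an amount
\[
\ll\int_{\Omega\setminus\mathcal G}(B^{k-2}Q+1)\,d\nu
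\ll\int_\Omega(1+B)^{k-2}|Q-Q_0|\,d\nu\ll\eta^{1/2},
\]
by \eqref{eq:varQ} and Lemma~\ref{lem:apriori}.

On $\mathcal G$ we use \eqref{eq:telescope} with its last two terms combined:
\begin{align}\label{eq:telescope2}
\prod_{i=1}^kY_{a_i}-\prod_{i=1}^ks_{a_i}
&=\sum_{j=0}^{k-3}Y_{a_1}\cdots Y_{a_j}(Y_{a_{j+1}}-s_{a_{j+1}})\,s_{a_{j+2}}\cdots s_{a_k}\\
&\quad+Y_{a_1}\cdots Y_{a_{k-2}}\bigl(Y_{a_{k-1}}Y_{a_k}-s_{a_{k-1}}s_{a_k}\bigr).\notag
\end{align}
The bound \eqref{eq:gnorm} now holds with $V=2Q_0+1\ll1$. For a term with $j\le k-3$, we
integrate over $\mathcal G$, take the absolute value, and bound the factors
$s_{a_{j+2}},\dots,s_{a_k}$ by $O(1)$. What remains does not involve $a_k$, so we may
extend the range of $(a_1,\dots,a_{k-1})$ to $I^{k-1}$. Lemma~\ref{lem:bessel},
\eqref{eq:cov} and \eqref{eq:gnorm} then show that the term contributes $O(\eta^{1/2})$.

For the last term of \eqref{eq:telescope2}, fix $a_1,\dots,a_{k-2}$ and put
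$\ell=\alpha L-a_1-\dots-a_{k-2}$. Consider the family
\[
Z_b=Y_bY_{\ell-b}-s_bs_{\ell-b},\qquad b\in J:=I\cap(\ell-I).
\]
By \eqref{eq:mixed} with $r=2$ and $r=4$, the integral $\int Z_aZ_b\,d\mu$ is always
$O(1)$. It is $O(\eta^2)$ unless two of the numbers $a,\ \ell-a,\ b,\ \ell-b$ are within
$w$ of each other. The exceptional pairs $(a,b)\in J^2$ have measure $O(wL)$. Thus the
family is $\eta$-orthogonal for $\mu$, uniformly in $\ell$. Lemma~\ref{lem:bessel} and
\eqref{eq:gnorm} with $j=k-2$ bound the contribution of this term by $O(\eta^{1/2})$. This
proves \eqref{eq:slice}. \qed

\subsection{Proof of Theorem~\ref{thm:I}}
In the $t$-aspect, $P_{a_1}\cdots P_{a_k}=F_{\ba}(\frac12+it)$. Let $\nu$ be the measure
$dt/T$ on $[\sqrt T,T]$. It is carried by $\Omega^*$, and its mass is
$1-T^{-1/2}=1+O(\eta)$. The lower bound for the density in \eqref{eq:mu} gives
$\nu\le C\mu$ with $C$ absolute. Proposition~\ref{prop:main} applies, with
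$\mathcal E(\ba)=\mathcal I(\ba;T)$. \qed

\subsection{Proof of Theorem~\ref{thm:V}}
For $s=\frac12+it$ we have
\[
\int_0^\infty\Bigl(\sum_{x<n\le xe^{1/T}}\Lambda_{\ba}(n)\Bigr)x^{-s-1}\,dx
=F_{\ba}(s)\,\frac{e^{s/T}-1}{s}=F_{\ba}(s)\int_0^{1/T}e^{sv}\,dv .
\]
The term subtracted in $\Delta_{\ba}(x;T)$ is the part $|t|\le\sqrt T$ of the inverse
Mellin transform. Plancherel's theorem therefore gives the identity
\[
\mathcal V(\ba;T)=\int_{|t|\ge\sqrt T}\bigl|F_{\ba}(\tfrac12+it)\bigr|^2\,d\mu(t).
\]
The restriction $\nu$ of $\mu$ to $\Omega^*$ has mass $1+O(T^{-1/2})$, and
Proposition~\ref{prop:main} applies. \qed

\subsection{Proof of Theorem~\ref{thm:W}}
In the $q$-aspect, our choice of $f$ gives
\[
P_a(\chi)=(e^{a+1}-e^a)^{-1/2}\sum_n\Lambda_a(n)\chi(n).
\]
Let $\nu$ be the restriction of $\mu$ to $\Omega^*$. By Parseval's identity on
$(\mathbb Z/q\mathbb Z)^\times$,
\begin{equation}\label{eq:parseval}
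\mathcal W(\ba;q)=\frac1{\varphi(q)}\sum_{\chi\ne\chi_0}|P_{a_1}(\chi)\cdots P_{a_k}(\chi)|^2
=L^k\int_\Omega Y_{a_1}\cdots Y_{a_k}\,d\nu .
\end{equation}
The mass of $\nu$ is $1-1/\varphi(q)=1+O(1/L)$, and Proposition~\ref{prop:main} applies.
\qed

\subsection{Proof of Theorem~\ref{thm:large}}
Keep $\nu$ as in \eqref{eq:parseval}. Let $I=[0,AL]$ and $\sigma_a=\min(a/L,1)$, and
define $B$ and $Q$ by \eqref{eq:BQ}. Lemma~\ref{lem:apriori}, with $A+1$ in place of $A$,
bounds all moments of $B$ under $\nu$. Write
\[
E(a_1,\dots,a_k)=\int_\Omega Y_{a_1}\cdots Y_{a_k}\,d\nu .
\]
By \eqref{eq:parseval}, $(\mathrm H_k)$ says that $|E(\ba)-\prod_j\sigma_{a_j}|$ has mean
$o(1)$ on $I^k$.

For (i), put
\[
\overline Y=\frac1L\int_0^{L/2-1}Y_b\,db,\qquad
\overline\sigma=\frac1L\int_0^{L/2-1}\sigma_b\,db\asymp1 .
\]
By \eqref{eq:cov} and \eqref{eq:mean}, $\int(\overline Y-\overline\sigma)^2\,d\mu\ll1/L$.
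Hence
\[
\frac1{L^k}\int_{I^k}\Bigl|\frac1L\int_0^{L/2-1}E(\ba,b)\,db-\overline\sigma E(\ba)\Bigr|\,d\ba
\le\int_\Omega B^k\,|\overline Y-\overline\sigma|\,d\nu\ll L^{-1/2}.
\]
Under $(\mathrm H_{k+1})$, the first term inside the absolute value differs from
$\overline\sigma\prod_j\sigma_{a_j}$ by $o(1)$ in mean over $\ba\in I^k$. Dividing by
$\overline\sigma$ gives $(\mathrm H_k)$.

For (ii), note that $(\mathrm H_1)$ holds by (i). We have
\begin{align*}
\int_\Omega(Y_a-\sigma_a)(Y_b-\sigma_b)\,d\nu
&=\bigl(E(a,b)-\sigma_a\sigma_b\bigr)-\sigma_a\bigl(E(b)-\sigma_b\bigr)\\
&\quad-\sigma_b\bigl(E(a)-\sigma_a\bigr)-\frac{\sigma_a\sigma_b}{\varphi(q)} .
\end{align*}
By $(\mathrm H_1)$ and $(\mathrm H_2)$, the family $(Y_b-\sigma_b)_{b\in I}$ is therefore
$\beta$-orthogonal for $\nu$ with some $\beta=o(1)$. The remaining hypothesis in (ii)
says exactly that $\int Q\,d\nu\ll1$. Proposition~\ref{prop:step} with $\lambda=\nu$ now
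gives $(\mathrm H_k)$ for every $k$. \qed

\end{document}
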